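\documentclass[12pt,oneside]{amsbook}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem*{Def*}{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Thm]{Remark}
\newtheorem{Example}[Thm]{Example}
\numberwithin{section}{chapter}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large A cut-and-paste proof of Xu's formula\\[2mm]
for two-stack-sortable $r$-permutations}

\vskip 0.8cm
Claude. Autonomous unpublished manuscript

\vskip 1.5cm
{\Large ABSTRACT}
\end{center}
\vskip 0.5cm

We give a short proof of Xu's product formula for two-stack-sortable
$r$-permutations counted by descents of every type. One cut-and-paste
operation on plane trees yields a quadratic recurrence for these numbers,
and the formula follows from it by Lagrange inversion in one variable.

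\tableofcontents

\chapter{Introduction}

Sorting with a stack goes back to Knuth \cite{Knuth}. West \cite{West}
studied the following version of it, which can be iterated.

\begin{Def*}
The operator $S$ fixes the empty word. A nonempty word of distinct positive
integers can be written as $\beta m\gamma$ with $m$ its largest letter, and
then $S(\beta m\gamma)=S(\beta)S(\gamma)m$.
\end{Def*}

West conjectured that $S(S(\pi))$ is increasing for exactly
$2(3n)!/((n+1)!\,(2n+1)!)$ permutations $\pi$ of $[n]$. Zeilberger
\cite{Zeil} proved this by solving a functional equation with an auxiliary
(catalytic) variable. Bousquet-M\'elou \cite{BM} refined that equation, and
Defant \cite{Defant} obtained one from a different decomposition.
Combinatorial proofs go through other objects. Some use nonseparable planar
maps \cite{DGG,GW}, which Jacquard and Schaeffer \cite{JS} counted
bijectively. Another route uses fighting fish \cite{Fang}, which Eu, Fu and
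Pan \cite{EFP} related to ternary trees.

\section{The generalization to $r$-permutations}

Xu \cite{Xu} extended the problem to words with repeated letters. Fix
$r\ge1$.

\begin{Def}
An \emph{$r$-permutation} of a finite set of positive integers is a word that
uses each of them $r$ times and never has a larger letter between two equal
letters.
\end{Def}

The nonempty $r$-permutations are exactly the words
\begin{equation}\label{split}
\pi=\beta_0\,m\,\beta_1\,m\cdots m\,\beta_r ,
\end{equation}
where the $\beta_i$ are possibly empty $r$-permutations of pairwise disjoint
sets and $m$ exceeds all their letters.

\begin{Def}
For $\pi$ as in \eqref{split}, put $S(\pi)=S(\beta_0)\cdots S(\beta_r)m$,
with $S$ again fixing the empty word. The letters of $S(\pi)$ are distinct,
so West's operator applies to it. We call $\pi$ \emph{two-stack-sortable} if
$S(S(\pi))$ is increasing.
\end{Def}

\begin{Def}
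For $1\le i\le r$, a letter is a \emph{descent of type $i$} if a smaller
letter comes directly after its $i$th occurrence. It is a \emph{descent of
type $0$} if a smaller letter comes directly before its first occurrence.
\end{Def}

In \eqref{split}, the letter $m$ is a descent of type $i$ exactly when
$\beta_i$ is nonempty. Every other letter has the same descent types in $\pi$
as in the $\beta_j$ containing it. By induction, an $r$-permutation of $[n]$
has $n-1$ descents of all types together.

For $k=(k_0,\dots,k_r)$ and $n=1+k_0+\cdots+k_r$, let $a(k)$ be the number of
two-stack-sortable $r$-permutations of $[n]$ with $k_i$ descents of type $i$
for every $i$. The main theorem of \cite{Xu} is
\begin{equation}\label{main}
a(k)=\frac1{n^2}\prod_{i=0}^r\frac{n}{n-k_i}\binom{2n-1-k_i}{k_i}.
\end{equation}

Xu's proof has three stages. It derives catalytic equations from a
decomposition modeled on Zeilberger's. It exhibits and verifies a solution
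built from $r+1$ auxiliary algebraic series. It then extracts coefficients
using several differential identities, multivariable Lagrange inversion and a
determinant evaluation. Up to the involution $\omega$, the symmetric function
with coefficients \eqref{main} reappears in the work of Bousquet-M\'elou,
Chapuy and Pr\'eville-Ratelle on labeled Tamari intervals \cite{BCP}. Their
proof also rests on solving a catalytic equation by a change of variables.

We keep only the decomposition, and replace the other two stages by the
recurrence
\begin{equation}\label{rec}
k_i\,a(k)=\sum_{k'+k''+e_i=k}(n'-k'_i)\,a(k')\cdot(n''-k''_i)\,a(k'').
\end{equation}
Here $e_i$ is the $i$th unit vector, and $n',n''$ are attached to $k',k''$ as
$n$ is to $k$. The recurrence comes from moving some subtrees from one plane
tree to another, and \eqref{main} is a few lines away from it. No catalytic
equation is solved and no solution has to be guessed. The whole proof is in
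Sections \ref{sec:trees}--\ref{sec:count}, and the only result it quotes is
the one-variable Lagrange inversion formula.

The encoding in Section \ref{sec:trees} is the decomposition of Zeilberger
and Xu, drawn as a tree. Trees with a positivity condition on every subtree
are a standard device; see \cite{CS,DS,BLM}. The closest methods we know are
the rewiring bijection of Duchi and Schaeffer \cite{DS} and Contat's last car
decomposition \cite{Contat}. The former treats catalytic equations of order
one, whereas Xu's has order $r$. The latter obtains recurrences for planar
maps by cutting a labeled tree along a marked branch. We know of no earlier
appearance of Lemma \ref{graft}, or of \eqref{rec} for $r$-permutations.

\chapter{Two-stack-sortable $r$-permutations}

\section{The tree representation}\label{sec:trees}

Our trees are rooted plane trees in which each vertex carries a subset of
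$\{0,\dots,r\}$, its set of \emph{colors}. A forest is a finite, possibly
empty, sequence of trees. We write $T_v$ for the subtree of $T$ formed by $v$
and all its descendants.

\begin{Def}
A vertex with color set $D$ has \emph{charge} $1-|D|$. The charge $c(T)$ of a
tree or forest $T$ is the sum of the charges of its vertices. We call $T$
\emph{good} if $c(T_v)\ge1$ for every vertex $v$.
\end{Def}

Let $\alpha=(\alpha_1,\dots,\alpha_d)$, $d\ge0$, be a tuple of nonempty
$r$-permutations of pairwise disjoint sets, and put
$w(\alpha)=S(\alpha_1)\cdots S(\alpha_d)$. We call $\alpha$ \emph{sortable}
if $S(w(\alpha))$ is increasing. Its descents are those of its components.

\begin{Lem}\label{encode}
The sortable $d$-tuples on a given set of $n$ letters are in bijection with
the good forests with $n$ vertices and charge $d$. The number of descents of
type $i$ becomes the number of vertices with color $i$.
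\end{Lem}

\begin{proof}
We use induction on $n$. For $n=0$ there are only the empty tuple and the
empty forest. For $n>0$, suppose that the largest letter $m$ lies in
$\alpha_l=\beta_0m\cdots m\beta_r$. Let $D$ be the set of $i$ with $\beta_i$
nonempty, that is, the set of descent types of $m$. Put
\[
\alpha'=(\alpha_1,\dots,\alpha_{l-1},(\beta_i)_{i\in D}),\qquad
\alpha''=(\alpha_{l+1},\dots,\alpha_d).
\]
Then $w(\alpha)=w(\alpha')\,m\,w(\alpha'')$, so
\[
S(w(\alpha))=S(w(\alpha'))\,S(w(\alpha''))\,m .
\]
Hence $\alpha$ is sortable if and only if $\alpha'$ and $\alpha''$ are
sortable and every letter of $\alpha'$ is smaller than every letter of
$\alpha''$. The last condition determines both sets of letters from their
sizes. So a sortable tuple amounts to a set $D$, a sortable $d'$-tuple with
$d'\ge|D|$, and a sortable $d''$-tuple, on $n-1$ letters in all. It has
$d=(d'+1-|D|)+d''$ components.

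A nonempty good forest decomposes in the same way. It amounts to the color
set $D$ of its first root, the good forest $F'$ below that root, and the good
forest $F''$ of its remaining trees. The only restriction is $c(F')\ge|D|$,
and its charge is $(c(F')+1-|D|)+c(F'')$. The induction hypothesis matches
the two decompositions.
\end{proof}

A good forest of charge $1$ is a single tree. Give a tree the weight
$t^nx^k=t^nx_0^{k_0}\cdots x_r^{k_r}$ if it has $n$ vertices, of which $k_i$
have color $i$. By the case $d=1$ of the lemma,
\[
W=\sum_k a(k)\,t^{1+k_0+\cdots+k_r}x^k
\]
is the generating function for good trees of charge $1$.

\begin{Example}\label{ex}
Write a tree as the colors of its root followed by the bracketed list of the
subtrees below it, with $\bullet$ for a vertex without colors. For $r=1$, the
permutations $132$ and $231$ correspond to $01[\bullet[\bullet]]$ and
$01[\bullet,\bullet]$.
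\end{Example}

\section{The recurrence}\label{sec:rec}

Put
\[
U=t\frac{\partial W}{\partial t},\qquad
V_i=U-x_i\frac{\partial W}{\partial x_i}.
\]
Thus $U$ counts good trees of charge $1$ with a marked vertex, and $V_i$
counts those whose marked vertex lacks color $i$. The recurrence \eqref{rec}
is the coefficient form of the following identity.

\begin{Thm}\label{square}
For $0\le i\le r$ we have $\partial W/\partial x_i=V_i^2$.
\end{Thm}

To prove it we allow marked trees of any charge. The \emph{spine} of a tree
with a marked vertex is the path from the root to the mark, both ends
included.

\begin{Def}
A tree $P$ with a marked vertex is \emph{pointed} if
\begin{enumerate}
\item[(a)] $c(P_v)\ge1$ for every vertex $v$ off the spine, and
\item[(b)] $c(P_v)\ge c(P)$ for every vertex $v$ on the spine.
\end{enumerate}
\end{Def}

A pointed tree of positive charge is good, and the pointed trees of charge
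$1$ are exactly the good trees of charge $1$ with an arbitrary marked vertex.
Condition (b) says that the part of $P$ outside $P_v$ has charge at most $0$.
Therefore \emph{a pointed tree stays pointed if we change the colors of the
mark, or replace the forest below the mark by any good forest}.

Fix $i$, and call a pointed tree \emph{free} if its mark lacks color $i$. For
$j\in\mathbb Z$, let $X_j$ count the pointed trees of charge $j$, and let
$Y_j$ count the free ones. There are finitely many trees with a given number
of vertices, so the sums over $j$ below are well-defined power series in $t$.
Erasing color $i$ from the mark raises the charge by one, so
\begin{equation}\label{XY}
X_j=Y_j+x_iY_{j+1}.
\end{equation}
In particular $Y_1=V_i$, and $x_iY_2=X_1-Y_1=x_i\,\partial W/\partial x_i$.
So we must prove that $Y_2=Y_1^2$.

\begin{Lem}\label{graft}
$\displaystyle\sum_{j\ge1}Y_{2-j}X_j=Y_2+\sum_{j\le0}Y_{2-j}X_j$.
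\end{Lem}

\begin{proof}
Consider pairs of pointed trees of total charge $2$ in which the first tree
is free. The left side counts the pairs $(P,Q)$ with $c(Q)\ge1$. The right
side counts the pairs $(P',Q')$ with $c(Q')\le0$, where the term $Y_2$
corresponds to allowing $Q'$ to be empty, with charge $0$. We give a
weight-preserving bijection between the two sets.

Given $(P,Q)$, let $T_1$ be the subtree at the mark of $Q$, and let
$T_2,\dots,T_s$ be the subtrees at the siblings to its right. They are good,
because $Q$ is. Cut them out of $Q$, and append them in this order to the
forest below the mark $u$ of $P$. Move the mark of $Q$ to its parent $v$.
With marks underlined, and the rest of each tree unchanged, the move is
\[
\begin{array}{lcl}
P:\ \underline u\,[\,\cdots\,]
&\longmapsto& P':\ \underline u\,[\,\cdots,T_1,\dots,T_s\,],\\[1mm]
Q:\ v\,[\,\cdots,\underline{T_1},T_2,\dots,T_s\,]
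&\longmapsto& Q':\ \underline v\,[\,\cdots\,].
\end{array}
\]
If the mark of $Q$ is its root, then $s=1$ and $Q'$ is empty. The tree $P'$
is pointed and free. If $Q'$ is nonempty, it is pointed too: its subtrees off
the spine are as in $Q$, and so is the part outside each subtree on its
spine. The inequalities $c(Q)-c(T_1)\le0<c(Q)$ read
\begin{equation}\label{cross}
c(Q')+\sum_{h=2}^s c(T_h)\ \le\ 0\ <\ c(Q')+\sum_{h=1}^s c(T_h).
\end{equation}
In particular $c(Q')\le0$.

Conversely, take any pair $(P',Q')$ counted on the right, and let $u$ be the
mark of $P'$. A vertex has charge at most $1$, so by (b) the forest below $u$
has charge at least
\[
c(P'_u)-1\ \ge\ c(P')-1\ =\ 1-c(Q').
\]
Each tree of this forest has positive charge, and $c(Q')\le0$. Hence exactly
one nonempty final segment $T_1,\dots,T_s$ of the forest satisfies
\eqref{cross}. Removing it leaves a free pointed tree $P$. Append the segment
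to the forest below the mark of $Q'$, and move that mark to the root of
$T_1$, obtaining $Q$. (If $Q'$ is empty, then $s=1$ and we take $Q=T_1$.)
Condition (a) holds in $Q$ because the $T_h$ are good. Condition (b) is
inherited along the old spine, and at the new mark it is the first inequality
in \eqref{cross}. The second inequality says that $c(Q)\ge1$. Since the
segment is unique, the two constructions are mutually inverse.
\end{proof}

\begin{Example}
For $P=\underline{\bullet}$ and $Q=01[\underline{\bullet},\bullet]$ we get
$P'=\underline{\bullet}[\bullet,\bullet]$ and $Q'=\underline{01}$, of charges
$3$ and $-1$. Both leaves must be moved back to make the second charge
positive again.
\end{Example}

\begin{proof}[Proof of Theorem \ref{square}]
Substituting \eqref{XY} into Lemma \ref{graft} gives
\[
Y_2=\Bigl(\sum_{j\ge1}-\sum_{j\le0}\Bigr)Y_{2-j}Y_j
\;+\;x_i\Bigl(\sum_{j\ge1}-\sum_{j\le0}\Bigr)Y_{2-j}Y_{j+1}.
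\]
In the first difference, the terms with indices $j$ and $2-j$ cancel, and
only $j=1$ survives. In the second, the terms with indices $j$ and $1-j$
cancel, and nothing survives. Hence $Y_2=Y_1^2$.
\end{proof}

\section{The enumeration by descents}\label{sec:count}

\begin{Thm}[{Xu \cite[Theorem 2.3.1]{Xu}}]\label{descents}
For all $r\ge1$ and $k_0,\dots,k_r\ge0$, with $n=1+k_0+\cdots+k_r$,
\[
a(k)=\frac1{n^2}\prod_{i=0}^r\frac{n}{n-k_i}\binom{2n-1-k_i}{k_i}.
\]
\end{Thm}

We first solve the recurrence. Put $y_i=x_iV_i$.

\begin{Lem}\label{system}
We have $y_i(1+y_i)=x_iU$ and $U=t\prod_{i=0}^r(1+y_i)^2$.
\end{Lem}

\begin{proof}
By Theorem \ref{square} and the definition of $V_i$, we have
$U=V_i(1+y_i)$. This gives the first equation. Since $n=1+\sum_i k_i$ in
every monomial of $W$,
\[
W=U-\sum_i x_i\frac{\partial W}{\partial x_i}=U-\sum_i x_iV_i^2 .
\]
Differentiate with respect to $t$, which we denote by a dot. This gives
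$U/t=\dot U-2\sum_iV_i\dot y_i$. Dividing by $U=V_i(1+y_i)$, we get
\[
\frac{\dot U}{U}-\frac1t=2\sum_i\frac{\dot y_i}{1+y_i}.
\]
So $U/t$ and $\prod_i(1+y_i)^2$ have the same logarithmic derivative. Both
equal $1$ at $t=0$, and hence they are equal.
\end{proof}

We use Lagrange inversion in the following form \cite[Section 5.4]{EC2}. Let
$\phi$ be a power series with constant term $1$ over a commutative
$\mathbb Q$-algebra, and let the power series $f$ satisfy $f(0)=0$ and
$f=t\phi(f)$. Then for every polynomial $h$ and every $n\ge1$,
\[
[t^n]\,h(f)=\frac1n\,[u^{n-1}]\,h'(u)\phi(u)^n .
\]

\begin{proof}[Proof of Theorem \ref{descents}]
Let $y(u)$ be the power series with $y(0)=0$ and $y=u/(1+y)$. By Lemma
\ref{system}, $y_i=y(x_iU)$ and $U=t\prod_i(1+y(x_iU))^2$. Lagrange inversion
gives
\begin{equation}\label{poly}
[t^n]\,W=\frac1n\,[t^n]\,U
=\frac1{n^2}\,[u^{n-1}]\prod_{i=0}^r\bigl(1+y(x_iu)\bigr)^{2n}.
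\end{equation}
Applied to $y$, it gives, for integers $1\le j<m$,
\begin{equation}\label{power}
[u^j]\,(1+y(u))^{2m}=\frac{2m}{j}\binom{2m-1-j}{j-1}
=\frac{m}{m-j}\binom{2m-1-j}{j}.
\end{equation}
The last expression is also correct for $j=0$. Now take the coefficient of
$x^k$ in \eqref{poly}, using \eqref{power} with $m=n$ and $j=k_i$.
\end{proof}

\section{The total number}

\begin{Cor}[{Xu \cite[Theorem 2.4.1]{Xu}}]\label{total}
For $n\ge1$, the set $[n]$ has
\[
2(r+1)\frac{((2r+1)n)!}{n!\,(2rn+2)!}
\]
two-stack-sortable $r$-permutations.
\end{Cor}

\begin{proof}
Set every $x_i=1$ in \eqref{poly}, and use \eqref{power} with $m=(r+1)n$ and
$j=n-1$. The result is $\frac{r+1}{n(rn+1)}\binom{(2r+1)n}{n-1}$, which
equals the stated number.
\end{proof}

\begin{Remark}
The case $r=1$ is Zeilberger's theorem \cite{Zeil}.
\end{Remark}

\chapter{Parallel results}

The proof above does not use anything in this chapter.

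\section{Another family with the same recurrence}

Consider the Cayley graph of the free group on $g_0,\dots,g_r$. It is an
infinite tree, with an edge of type $i$ directed from each element $h$ to
$hg_i$.

\begin{Cor}
Up to left translation, this graph has exactly $a(k)$ nonempty finite
connected subgraphs with $k_i$ edges of type $i$ for every $i$.
\end{Cor}

\begin{proof}
The group is torsion-free, so no nontrivial translation fixes such a
subgraph. Deleting a chosen edge of type $i$ leaves two subgraphs. One is
marked at a vertex with no outgoing edge of type $i$, and the other at a
vertex with no incoming edge of type $i$. Since the Cayley graph is a tree,
any two such marked subgraphs can be joined in exactly one way, up to
translation. A subgraph with $n$ vertices and $k_i$ edges of type $i$ has
$n-k_i$ vertices of each of these two kinds. So the numbers of subgraphs
satisfy \eqref{rec}, which determines them from the value $1$ at $k=0$.
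\end{proof}

\begin{Remark}
The numbers in Corollary \ref{total} are therefore the numbers of clusters
per site on a Bethe lattice of degree $2r+2$, found by Fisher and Essam
\cite{FE}.
\end{Remark}

\section{Connection to Xu's functional equations}

At $t=1$, the equations of Lemma \ref{system} are the change of variables
with which Xu's solution begins. His auxiliary series $y_i$ thus have a
combinatorial meaning: $y_i/x_i$ counts two-stack-sortable $r$-permutations
with a marked letter that is not a descent of type $i$.

On the way to \eqref{main}, Xu also finds the generating function for all
sortable tuples. We did not need it, but we include it for completeness. The
verification is a condensed form of his. Let $G$ count good forests, with $z$
marking the charge. By Lemma \ref{encode}, $G$ also counts sortable tuples,
with $z$ marking the number of components. Put
$p=\frac12(1+\sqrt{1-4Uz})$ and
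\[
R(s)=s\prod_{i=0}^r\frac{1+y_i/s}{1+y_i}.
\]

\begin{Thm}[{Xu \cite[Theorem 2.2.1]{Xu}}]
$G=1/R(p)$.
\end{Thm}

\begin{proof}
We work with Laurent series in $t$ over $\mathbb Q[x_0,\dots,x_r,z,1/z]$, and
write $[z^{>}]$ for the part with positive powers of $z$. A good forest is a
sequence of good trees, and a good tree is a root above a good forest, with
positive total charge. Hence
\begin{equation}\label{cat}
1-\frac1G=[z^{>}]\Bigl(tz\prod_i(1+x_i/z)\cdot G\Bigr).
\end{equation}
Because of the factor $t$, only one power series in $t$ with constant term
$1$ satisfies this equation.

Let $q=1-p$, so that $pq=Uz$. Lemma \ref{system} gives
$(1+y_i/p)(1+y_i/q)=1+x_i/z$, and then $R(p)R(q)=tz\prod_i(1+x_i/z)$. Next,
$R(s)$ is a linear combination of $s,1,s^{-1},\dots,s^{-r}$ with coefficients
independent of $z$. We have $p+q=1$, and each $p^{-j}+q^{-j}$ with $j\ge0$ is
a polynomial in $1/p+1/q=1/(pq)=1/(Uz)$. So $R(p)+R(q)$ contains no positive
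power of $z$. Finally, $R(p)$ is a power series in $t$ and $z$ that equals
$1$ when $t=0$ or $z=0$. For $G=1/R(p)$, the right side of \eqref{cat} is
therefore $[z^{>}]R(q)=-[z^{>}]R(p)=1-R(p)$, as required.
\end{proof}

\end{document}
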